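# Meromorphic DPW potentials on compact Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorfmeister and Wang proved that every harmonic two-sphere in a symmetric space comes from a meromorphic potential, and conjectured the same for compact Riemann surfaces of any genus. We prove the conjecture whenever the isotropy group is connected, and show that it fails for $\mathbb{RP}^2$. For semisimple groups we determine exactly where apparent poles can be placed. In particular, every closed Willmore surface in a sphere has a potential with a single pole at any prescribed point, and another with only simple poles.

## 1. Introduction

### Known results

Dorfmeister, Pedit and Wu [DPW] construct the harmonic maps from a contractible domain to a symmetric space from loop algebra valued one-forms, called potentials. Dorfmeister and Wang [DW1, Theorem 3.11] proved that every harmonic map from $S^2$ to a Riemannian or pseudo-Riemannian symmetric space comes from a meromorphic normalized potential. In higher genus the normalized potential generally lives only on the universal cover. Allowing all powers $\lambda^j$, $j\ge-1$, of the loop parameter, they made the following conjecture [DW1, Remark 3.15].

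> Every harmonic map from any compact Riemann surface $M$ to any pseudo-Riemannian symmetric space can be obtained from some meromorphic potential defined on $M$.

The best result I know is [DW2, §6], which proves existence for the targets $SO^+(1,n+3)/SO^+(1,3)\times SO(n)$. The later paper [DW3, Theorem 2.19] treats non-compact $M$, and records that for compact $M$ no proof is known for general inner semisimple targets.

Control of the poles has been obtained in special cases. Heller [He] treats genus two minimal surfaces in $S^3$ that are homotopic to an embedding and satisfy a stability condition, with six poles and $|\lambda|$ small. Surfaces with large symmetry groups are treated in [BHS, HH, Ma].

### Setting

Let $M$ be a compact connected Riemann surface of genus $g$. Let $G\subset GL_N(\mathbb C)$ be a closed connected complex Lie subgroup, and $\sigma$ a holomorphic automorphism with $\sigma^k=1$, $k\geq1$. Put $\omega=e^{2\pi i/k}$. For $j\in\mathbb Z$, let $\mathfrak g_j$ be the $\omega^j$-eigenspace of $\sigma$. Let $H=G^\sigma$, with identity component $H^0$. We write $\alpha\cdot V=V^{-1}\alpha V+V^{-1}dV$.

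A *flat family* consists of a principal $H$-bundle $P\to M$, a connection $\alpha_0$, a $(1,0)$-form $\Phi$ with values in $P\times_H\mathfrak g_{-1}$, and a $(0,1)$-form $\Psi$ with values in $P\times_H\mathfrak g_1$. All are real analytic, and
$$\alpha=\lambda^{-1}\Phi+\alpha_0+\lambda\Psi$$
is required to be flat for all $\lambda\in\mathbb C^*$. The $(0,1)$-part of $\alpha_0$ makes $P$ a holomorphic bundle.

The main example is a harmonic map $f:M\to G_{\mathbb R}/K$ into a symmetric space. As in [DW1], $G_{\mathbb R}$ is connected and its complexification $G$ is a matrix group. Here $k=2$, $P=f^*G_{\mathbb R}\times_KH$, and $\alpha$ is the Maurer–Cartan form of the extended frame. Minimal and constant mean curvature (CMC) surfaces in $S^3$ give flat families with $G=SL_2(\mathbb C)$ and $k=1$; see [He].

Fix an arbitrary $R>1$. Let $B$ be the complex Banach Lie group of continuous maps $b:\{|\lambda|\le R\}\to G$ that are holomorphic in the interior and satisfy $b(\omega\lambda)=\sigma b(\lambda)$. Put $E=P\times_HB$.

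A local section of $E$ has the form $e=sV$, with $s$ a local section of $P$ and $V$ a $B$-valued map. Its *connection form* is $\alpha\cdot V$, where $\alpha$ is written in the frame $s$. We call $e$ *holomorphic* if this form has type $(1,0)$. By flatness the form is then holomorphic. We call $e$ *meromorphic* at a point if it differs from a holomorphic section there by a matrix function which, together with its inverse, has at most a pole. Meromorphic sections of $P$ are defined in the same way.

**Definition.** Let $S\subset M$ be finite. A *potential on $M$ with poles in $S$* is a meromorphic form $\xi=\sum_{j\ge-1}\lambda^j\xi_j$ on $M$ that is the connection form of a holomorphic section $e$ of $E$ over $M\setminus S$. Its poles are *apparent* if $e$ is meromorphic.

For a harmonic map, such a $\xi$ is what the conjecture asks for. On the universal cover, write $e=sV$, with $s$ the frame underlying the extended frame $F$. Then $C=FV$ solves $dC=C\xi$ and has the same monodromy as $F$. The factorization $C=FV$ is an Iwasawa decomposition, and it returns $f$.

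### New results

**Theorem A.**

1. If $K$ is connected, every harmonic map $M\to G_{\mathbb R}/K$ has a potential on $M$. The target need not be semisimple, inner or Riemannian.
2. There is a harmonic map from a surface of genus $3$ to $\mathbb{RP}^2=SO(3)/O(2)$ that is not generated by any meromorphic potential defined on that surface.

**Theorem B.** Suppose that the radical of $\mathfrak g$ consists of nilpotent matrices, for example that $G$ is semisimple. Let $S\subset M$ be finite and nonempty. A flat family has a potential with only apparent poles, all in $S$, if and only if $P$ has a meromorphic section that is holomorphic on $M\setminus S$.

So the only obstruction is the finite-dimensional one at $\lambda=0$.

**Corollary C.** Let $G$ be semisimple, let $K$ be connected with centre of dimension $c$, and let $f:M\to G_{\mathbb R}/K$ be harmonic.

1. If $c=0$, then for every $p\in M$ the map $f$ has a potential that is holomorphic on $M\setminus\{p\}$ and has at most an apparent pole at $p$.
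2. In general $cg+1$ apparent poles suffice. If $c\ge1$ and $g\ge2$, then $cg$ suffice.
3. The bound $cg$ is sharp on every $M$ of genus $g\geq2$, even if non-apparent poles are allowed.

A cocharacter $\mu$ of a maximal torus is *minuscule* if $|\langle\beta,\mu\rangle|\le1$ for all roots $\beta$.

**Theorem D.** Let $G$ be semisimple, with cocharacter lattice generated by minuscule cocharacters; examples are $SO_n(\mathbb C)$, $n\ge3$, and $PGL_n(\mathbb C)$. If $\sigma$ is inner and $P$ reduces to $H^0$, there is a potential all of whose poles are simple and apparent.

**Theorem E.** Let $G=SL_n(\mathbb C)$, $k=1$ and $p\in M$. Every flat family has a potential $\xi$ with at most one pole, apparent and located at $p$, such that $\lambda\xi$ is entire in $\lambda$.

If $n=2$, $g\ge1$ and $\Phi$ is nilpotent and nowhere zero, the pole can be taken of order at most $26g-3$. This includes every minimal or CMC immersion into $S^3$ of genus $g\geq 1$.

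Consider the conformal Gauss map of a Willmore immersion $M\to S^{n+2}$. Theorem D applies for all $n$. The group $K=SO^+(1,3)\times SO(n)$ is semisimple for $n\ne2$, so Corollary C(1) applies too; for $n=2$ it applies after including $S^4$ in $S^5$. The coefficient $\xi_{-1}$ is pointwise $H$-conjugate to $\Phi$, so it satisfies the condition $\hat B_1^tI_{1,3}\hat B_1=0$ of [DW1].

Except in Theorem E, the potentials we construct may depend on $R$. The conjecture only requires $\lambda$ on the unit circle.

The method is the classical combination of Runge approximation and Cartan splitting from the Oka–Grauert principle. Proposition 3 is an equivariant analytic analogue of the uniformization theorem of Drinfeld and Simpson [DS], with no base change in $\lambda$. The use of Bungart's theorem follows [DW3].

## 2. Preliminaries

Local holomorphic sections of $E$ exist: treat $\bar z$ as an independent complex variable and solve the ordinary differential equation $\bar\partial V=-\alpha^{0,1}V$ with initial value $1$. Two such sections differ by a holomorphic $B$-valued map. Hence $E$ is a holomorphic principal bundle.

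If a potential is holomorphic at $q$, its section $e$ extends holomorphically to $q$. Indeed, the gauge from a local holomorphic section to $e$, and its inverse, solve linear differential equations that are regular at $q$ for every $\lambda\ne0$.

Put
$$B^0=\{b\in B:b(0)\in H^0\},\qquad B_*=\{b\in B:b(0)=1\},$$
with Lie algebras $\mathfrak b$ and $\mathfrak b_*$. The paths $t\mapsto b(t\lambda)$ show that both groups are connected. We use two standard facts.

* **(O)** A holomorphic principal bundle over a non-compact Riemann surface is trivial if its structure group is a connected complex Banach Lie group [Bu].
* **(G)** If a $C^1$ map of Banach manifolds has surjective differential at $x$, it maps neighbourhoods of $x$ onto neighbourhoods of the image of $x$ (Graves' theorem).

Let $z$ be a coordinate centred at $p\in M$, with image $\{|z|<3\}$. Put
$$D=\{|z|\le2\},\qquad M'=M\setminus\{|z|<1\},\qquad A=D\cap M'.$$
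For $Y\in\{D,M',A\}$ and a Banach space $\mathfrak v$, let $\mathfrak v(Y)$ be the Banach space of continuous maps $Y\to\mathfrak v$ that are holomorphic in the interior. Define the Banach Lie groups $B_*(Y)$ and $B^0(Y)$ likewise. We restrict maps to $A$ without comment. Laurent polynomials are dense in $\mathfrak v(A)$.

A holomorphic function $\phi$ on $1<|z|<3$ defines a class $[\phi]\in H^1(M,\mathcal O)$. By Serre duality, the classes $[z^{-l}]$, $1\le l\le2g$, span this space. So do the classes $[1/(z-a)]$, for $a$ in any nonempty open subset of $\{|z|<1\}$.

**Lemma 1.** Let $\phi_1,\dots,\phi_m$ be rational functions of $z$ with poles in $|z|<1$, whose classes span $H^1(M,\mathcal O)$. Then
$$\mathfrak v(A)=\mathfrak v(M')+\sum_l\phi_l\,\mathfrak v+\mathfrak v(D).$$

*Proof.* The sets $U_1=M\setminus\{|z|\le3/2\}$ and $U_2=\{|z|<3\}$ form a Leray cover. So
$$\mathcal O(U_1)\oplus\mathbb C^m\oplus\mathcal O(U_2)\to\mathcal O(U_1\cap U_2),\qquad (f,c,r)\mapsto f+\sum c_l\phi_l+r,$$
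is a surjection of Fréchet spaces. We have $|z^{-j}|\le(2/3)^j$ on $U_1\cap U_2$. The open mapping theorem therefore gives
$$z^{-j}=f_j+\sum_lc_{jl}\phi_l+r_j\qquad(j\ge1),$$
where $|c_{jl}|$, the supremum of $|f_j|$ on $M\setminus\{|z|<7/4\}$, and the supremum of $|r_j|$ on $|z|\le5/2$ are all $O((2/3)^j)$.

Write $u\in\mathfrak v(A)$ as $u_++u_-$, where $u_+\in\mathfrak v(D)$ and $u_-=\sum_{j\ge1}u_jz^{-j}$. Then $\|u_j\|\le\|u\|$. The series $f=\sum f_ju_j$, $c_l=\sum c_{jl}u_j$ and $r=\sum r_ju_j$ converge on the sets just named. On the overlap, $f=u_--\sum\phi_lc_l-r$. This formula extends $f$ to an element of $\mathfrak v(M')$. ∎

**Lemma 2.** If the radical of $\mathfrak g$ consists of nilpotent matrices, then $\mathfrak n=\bigoplus_{j\ge1}\lambda^j\mathfrak g_j$ is spanned by elements that are nilpotent matrices for every $\lambda$.

*Proof.* By Engel's theorem the radical acts trivially on the composition factors of $\mathbb C^N$. So any lift of an ad-nilpotent element of $\mathfrak g/\operatorname{rad}\mathfrak g$ is a nilpotent matrix. We may therefore assume that $\mathfrak g$ is semisimple.

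Let $\mathfrak t_0$ be a Cartan subalgebra of the reductive algebra $\mathfrak g_0$. Its centralizer $\mathfrak t$ is a Cartan subalgebra of $\mathfrak g$ [Hg, Ch. X, §5]. Decompose into $\mathfrak t_0$-weight spaces:
$$\mathfrak g_j=\mathfrak t_j\oplus\bigoplus_{\beta\ne0}\mathfrak g_{j,\beta}.$$
Elements of $\mathfrak g_{j,\beta}$ are nilpotent, so it remains to treat $\lambda^j\mathfrak t_j$ for $j\geq1$.

We claim that $\mathfrak t_j$ is spanned by the brackets
$$[x,y],\qquad x\in\mathfrak g_{i,\beta},\quad y\in\mathfrak g_{j-i,-\beta},\quad \beta\ne0,\quad 0\le i<j.$$
Let $h\in\mathfrak t_{-j}$ be Killing-orthogonal to all of them. By invariance of the form, $[h,\mathfrak g_{i,\beta}]=0$ for $0\le i<j$. Since $\operatorname{ad}h$ lowers the index $i$ by $j$ and kills $\mathfrak t$, it is nilpotent. It is also semisimple, so $h=0$. This proves the claim.

For such $x,y$ and $t\in\mathbb C$, the element $\operatorname{Ad}(\exp t\lambda^ix)(\lambda^{j-i}y)$ lies in $\mathfrak n$ and is nilpotent for every $\lambda$. It is polynomial in $t$. Its linear coefficient $\lambda^j[x,y]$ therefore lies in the span of such elements. ∎

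Let $\mathcal F$ be the Banach algebra of continuous functions on $|\lambda|\le R$ that are holomorphic inside and invariant under $\lambda\mapsto\omega\lambda$. The $\mathcal F$-module $\mathfrak b_*$ is generated by $\bigoplus_{j=1}^k\lambda^j\mathfrak g_j$. Lemma 2 thus gives pointwise nilpotent $X_1,\dots,X_r\in\mathfrak n$ with
$$\mathfrak b_*=\mathcal FX_1+\dots+\mathcal FX_r.\tag{1}$$
For semisimple $\mathfrak g$, the proof shows that each $X_i$ can be chosen $B^0$-conjugate to some $\lambda^jy$ with $y\in\mathfrak g_{j,\beta}$, $\beta\neq0$.

## 3. Prescribed poles

**Proposition 3.** Suppose that the radical of $\mathfrak g$ consists of nilpotent matrices, and let $p\in M$. Every holomorphic principal $B_*$-bundle on $M$ has a section that is holomorphic on $M\setminus\{p\}$ and meromorphic at $p$.

*Proof.* Let $\mathcal M\subset B_*(A)$ be the subgroup generated by $B_*(D)$ and the maps $\exp(\phi X_i)$ with $\phi\in\mathcal F[z,z^{-1}]$. These exponentials are finite sums. So every element of $\mathcal M$ extends to a $B_*$-valued map on $D\setminus\{p\}$, holomorphic in the interior and meromorphic at $p$.

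*The subgroup $\mathcal M$ is dense.* By (1), the map
$$\mathcal F(A)^r\to B_*(A),\qquad(\phi_i)\mapsto\prod_i\exp(\phi_iX_i),$$
has surjective differential at $0$. By (G), its image is a neighbourhood of $1$. The group $B_*(A)$ is connected, by scaling $\lambda$, so this neighbourhood generates it. Now approximate each $\phi_i$ by Laurent polynomials.

*The set $B_*(M')\mathcal M$ contains a neighbourhood $W$ of $1$.* Consider
$$B_*(M')\times\mathcal F^{2gr}\times B_*(D)\to B_*(A),\qquad (u,t,v)\mapsto u\prod_i\exp\Big(\sum_{l=1}^{2g}t_{il}z^{-l}X_i\Big)v.$$
Its differential at $(1,0,1)$ is surjective by Lemma 1 and (1). Apply (G).

Given $\gamma\in B_*(A)$, choose $\psi\in\mathcal M$ with $\gamma\psi^{-1}\in W$. As $\mathcal M$ is a group, this proves
$$B_*(A)=B_*(M')\,\mathcal M.$$

By (O), the bundle has holomorphic sections $e_{\rm out}$ over $M\setminus\{p\}$ and $e_{\rm in}$ over $|z|<3$. Write $e_{\rm in}=e_{\rm out}\gamma$, and factor $\gamma=u\psi$ on $A$ with $u\in B_*(M')$, $\psi\in\mathcal M$. The sections $e_{\rm out}u$ on $M'$ and $e_{\rm in}\psi^{-1}$ on $D\setminus\{p\}$ agree on $A$. Together they give the required section. ∎

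**Proof of Theorem B.** For necessity, evaluate $e$ at $\lambda=0$.

Conversely, let $s$ be the given section of $P$. Over $M\setminus S$, the elements of $E$ with value $s$ at $\lambda=0$ form a holomorphic $B_*$-bundle. Near $q\in S$, choose a holomorphic section $e_q$ of $E$ and write $s=e_q|_{\lambda=0}\,h_q$, with $h_q$ meromorphic and $H$-valued. Extend the $B_*$-bundle across $q$ by declaring $e_qh_q$ to be a holomorphic section. Call the result $E_*$.

Apply Proposition 3 to $E_*$ with some $p\in S$. The resulting section, viewed in $E$, is holomorphic off $S$ and meromorphic on $M$. Its connection form is therefore meromorphic. ∎

**Proof of Corollary C.** The bundle $P$ reduces to the reductive group $H^0$, and is algebraic by GAGA. The quotient $H^0/[H^0,H^0]\cong(\mathbb C^*)^c$ gives line bundles $L_1,\dots,L_c$.

Suppose each $L_i$ is defined by a divisor supported in a finite set $S\ne\emptyset$. Over the affine curve $M\setminus S$, the bundle $P$ then reduces to $[H^0,H^0]$. Bundles with connected semisimple structure group on a smooth affine complex curve are algebraically trivial [Ha, DS]. So Theorem B applies. This proves (1).

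By Jacobi inversion, each $L_i$ has a divisor supported on $p$ and at most $g$ further points. This gives the bound $cg+1$. If $g\ge2$, write $\deg L_i=n_1+\dots+n_g$ with all $n_j\ne0$. The map $(p_j)\mapsto\mathcal O(\sum n_jp_j)$ from $M^g$ to $\operatorname{Pic}^{\deg L_i}(M)$ has invertible differential at a general point. It is proper, hence surjective. This proves (2).

For (3), take the target $(\mathbb{CP}^1)^c=SU(2)^c/U(1)^c$. Consider the tuples $(N_1,\dots,N_c)\in\operatorname{Pic}^{2g}(M)^c$ such that all $N_i^2$ have divisors supported in a common set of fewer than $cg$ points. They form a countable union of analytic subsets of dimension less than $cg$. Choose a tuple outside this union.

Each $N_i$ is base point free, so $N_i=f_i^*\mathcal O(1)$ for a holomorphic map $f_i:M\to\mathbb{CP}^1$. Let $\xi$ be a potential for the harmonic map $f=(f_i)$, with pole set $S$. The $i$-th component of $\xi_{-1}$ is a meromorphic one-form. Off $S$ it has the same divisor as $df_i\in H^0(K_M\otimes N_i^2)$. Hence every $N_i^2$ has a divisor supported in $S$, and $|S|\ge cg$. ∎

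## 4. Proof of Theorem A(1)

Now $G$ is arbitrary. By Chevalley's theorem [Bo, §7], the commutator subgroup $G'$ is algebraic. The radical of its Lie algebra is $[\mathfrak g,\operatorname{rad}\mathfrak g]$, which consists of nilpotent matrices. So Proposition 3 applies to $G'$, and we reduce to that case.

### Step 1. The bundle $P$ has a meromorphic section

The graph of $\sigma|_{G'}$ is the commutator subgroup of the graph of $\sigma$, so it is algebraic. Hence $H\cap G'$ is algebraic. Let $H_1$ be its identity component. The quotient $H^0/H_1$ is abelian.

Let $H_2\subset H^0$ be generated by $H_1$ and the complexification of a maximal compact subgroup of $H^0$. This is a connected algebraic group. A maximal compact subgroup of $H^0$ maps onto that of $H^0/H_1$, because $H_1$ is connected. So $H_2$ contains every element of $H^0$ that has finite order modulo $H_1$.

Write $\mathfrak g_{\mathbb R}=\mathfrak k\oplus\mathfrak p$. The connected normal subgroup with Lie algebra $[\mathfrak p,\mathfrak p]\oplus\mathfrak p$ acts transitively on $G_{\mathbb R}/K$. Choose local frames of $f$ in this subgroup. In these frames $\alpha_0$ takes values in $[\mathfrak p,\mathfrak p]\subset\operatorname{Lie}H_1$.

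Each value $h$ of a transition function lies in $H^0$, since $K$ is connected. Its image in $G/G'$ is both fixed and inverted by $\sigma$. Thus $h^2\in H\cap G'$, so $h$ has finite order modulo $H_1$, and $h\in H_2$.

Therefore $P$ reduces holomorphically to $H_2$, and the reduction is algebraic by GAGA. Torsors under connected linear algebraic groups over the function field of a complex curve are trivial [St]. This gives a meromorphic section.

As in the proof of Theorem B, we obtain a holomorphic $B_*$-bundle $E_*$ on $M$. It is a subbundle of $E$ off a finite set $S$, and its local holomorphic sections have meromorphic connection forms. Choose the chart $|z|<3$ disjoint from $S$. Let $e_{\rm in}$ be a holomorphic section of $E_*$ there, with connection form $\eta$.

### Step 2. A local modification

Let $\mathfrak q$ be the Lie algebra of $G/G'$, and define $\mathfrak q_*$ in the same way as $\mathfrak b_*$. Write $Y\mapsto\bar Y$ for the projection $\mathfrak b_*\to\mathfrak q_*$. Taking the logarithm of $b\bmod G'$ that vanishes at $\lambda=0$ defines a homomorphism $\ell:B_*\to\mathfrak q_*$.

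**Lemma 4.** There is $\varepsilon>0$ with the following property. For $|a|<1$ and $Y\in\mathfrak b_*$ with $\|Y\|<\varepsilon$, there is a holomorphic map $\gamma:\mathbb C\setminus\{a\}\to B_*$ such that $\ell(\gamma)=\bar Y/(z-a)$ and $\eta\cdot\gamma$ has at most a double pole at $a$.

*Proof.* Substitute $z=a+\lambda w$. The factor $\lambda$ in $dz=\lambda\,dw$ cancels the pole of $\eta$ at $\lambda=0$. So the solution $C(w,\lambda)$ of $dC=C\eta$ with $C(0,\lambda)=1$ is holomorphic for $|w|<2/R$ and $|\lambda|<R$, including $\lambda=0$. It is continuous up to $|\lambda|=R$. Both $C$ and $C^{-1}$ are bounded on $|w|\le3/(2R)$, uniformly in $a$. Put
$$\Theta=C^{-1}\exp\Big(\frac{Y}{\lambda w}\Big)C.$$
This is regular at $\lambda=0$, because $Y(0)=0$.

View $\Theta$ as a loop on $|w|=1/R$ whose Fourier coefficients are functions of $\lambda$. For small $\varepsilon$ it is close to $1$ in the Wiener norm. The inverse function theorem gives a Birkhoff factorization $\Theta=\Theta_-\Theta_+$. Here $\Theta_\pm$ are $G$-valued, holomorphic in $\lambda$ and continuous up to $|\lambda|=R$. The factor $\Theta_+$ is holomorphic inside the circle, and $\Theta_-$ is holomorphic outside it with $\Theta_-(\infty,\lambda)=1$.

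The formula $\Theta_-=\Theta\Theta_+^{-1}$ shows that $\Theta_-$ is an entire function of $1/w=\lambda/(z-a)$. Hence
$$\gamma(z,\lambda)=\Theta_-\big((z-a)/\lambda,\lambda\big)$$
is defined for all $z\ne a$ and $|\lambda|\le R$, and equals $1$ at $\lambda=0$.

We have $\Theta(\omega^{-1}w,\omega\lambda)=\sigma\Theta(w,\lambda)$. By uniqueness of the factorization, $\Theta_-$ has the same symmetry. So $\gamma$ is $B_*$-valued. Uniqueness in $G/G'$ gives $\ell(\gamma)=\bar Y/(z-a)$.

Finally, for $\lambda\ne0$ we have $\eta\cdot C^{-1}=0$. Near $z=a$, therefore,
$$\eta\cdot\gamma=\Big(-\frac{Y\,dz}{(z-a)^2}\Big)\cdot\big(C\Theta_+^{-1}\big).$$
The gauge on the right is holomorphic at $a$. So the Laurent coefficients of $\eta\cdot\gamma$ of order below $-2$ vanish for every $\lambda\neq0$. ∎

### Step 3. Reduction to $G'$

The kernel of $\ell$ is the group $B_*'$ formed with $G'$ in place of $G$. A $\sigma$-equivariant linear splitting $\mathfrak q\to\mathfrak g$, followed by $\exp$, gives a holomorphic section of $\ell$. So a $B_*$-bundle reduces to $B_*'$ if the class $\kappa\in H^1(M,\mathcal O(\mathfrak q_*))$ of its associated $\mathfrak q_*$-bundle vanishes.

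By (O) and Lemma 1, the class $\kappa$ of $E_*$ comes from $H^1(M,\mathcal O)\otimes\mathfrak q_*$. Choose $g$ points $a$ in $|z|<1$ whose classes $[1/(z-a)]$ form a basis of $H^1(M,\mathcal O)$. All sufficiently close $g$-tuples also give bases, with uniformly bounded dual bases. Take $n$ pairwise disjoint such tuples, and expand $\kappa/n$ in each. This gives
$$\kappa=\sum_{i=1}^{ng}\Big[\frac1{z-a_i}\Big]\bar Y_i,\qquad\|Y_i\|=O(1/n).$$

For large $n$, Lemma 4 applies to each pair $(a_i,\pm Y_i)$ and gives a map $\gamma_i$. Reglue $E_*$ at $a_i$ by declaring $e_{\rm in}\gamma_i$ to be a holomorphic section there. With the appropriate sign, these modifications together subtract $\kappa$ from the class.

The new bundle reduces to $B_*'$, and its local holomorphic sections still have meromorphic connection forms. By Proposition 3 it has a section that is meromorphic at $p$ and holomorphic elsewhere. Off $S\cup\{p,a_1,\dots,a_{ng}\}$ this is a holomorphic section of $E$. Its connection form is meromorphic on $M$. ∎

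## 5. Proof of Theorem A(2)

### The map

Let $M$ be a cyclic triple cover of a torus, branched at two points. It has genus $3$. Let $\hat M\to M$ be the pull-back of a connected unbranched double cover of the torus. Then $\hat M$ is connected. It carries commuting holomorphic automorphisms $\tau$ and $\varrho$ of orders $2$ and $3$. The involution $\tau$ acts freely with quotient $M$, and $\varrho$ has fixed points.

Let $\tau$ act on $S^2$ by $-1$, and $\varrho$ by a rotation through $2\pi/3$. Smooth equivariant maps $\hat M\to S^2$ exist. To construct one, lift a triangulation of the torus that has the branch points among its vertices. Send the vertices equivariantly to the two poles of the rotation. Extend over edges and faces, which are permuted freely, using that $S^2$ is simply connected. Then smooth, average and normalize.

By the direct method, the energy has a minimizer $\hat f$ among equivariant $W^{1,2}$ maps. Its first variation vanishes on equivariant test fields, and hence, by averaging, on all test fields. Weakly harmonic maps from surfaces to spheres are smooth [Hl]. So $\hat f$ is harmonic, and it descends to a harmonic map $f:M\to\mathbb{RP}^2$.

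The relation $\hat f\circ\tau=-\hat f$ shows that $\hat f$ is nonconstant and has degree $0$. It is therefore neither holomorphic nor antiholomorphic.

Here $G=SO_3(\mathbb C)$ and $H\cong O_2(\mathbb C)$. The space $\mathfrak g_{-1}$ is the sum of two isotropic lines, and every element of $H\setminus H^0$ interchanges them. Let $\varphi_\pm$ be the corresponding local components of $\Phi$. They are nonzero holomorphic sections of line bundles. If $u$ denotes $\hat f$ in a holomorphic coordinate on $S^2$, they equal $u_z$ and $\bar u_z$ up to nonvanishing factors.

At a fixed point $x$ of $\varrho$, choose centred coordinates with $u(\zeta z)=\zeta^{\pm1}u(z)$, where $\zeta=e^{2\pi i/3}$. The vanishing orders $m$ of $u_z$ and $m'$ of $\bar u_z$ satisfy $m+1\equiv\pm1$ and $m'+1\equiv\mp1\pmod3$. Thus
$$\operatorname{ord}_x\varphi_+\ne\operatorname{ord}_x\varphi_-.\tag{2}$$

### Non-existence

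We use only the weakest meaning of "generates". Suppose that $\xi$ is a twisted loop algebra valued holomorphic one-form on $M\setminus S$, with $S$ finite. Suppose that $\xi=\alpha\cdot V$ on some nonempty open set, where $V$ takes values in the group $\Lambda^+G_\sigma$ of twisted loops extending holomorphically to the unit disc.

The equation $dV=V\xi-\alpha V$ is linear, integrable and real analytic. So $V$ continues along every path in $M\setminus S$. It stays in $\Lambda^+G_\sigma$, because its negative Fourier coefficients are real analytic and $V^{-1}=V^t$.

Continue $V$ around a loop in $M\setminus S$ that does not lift to a loop in $\hat M=P/H^0$. It returns as $bV$, where $\alpha\cdot b=\alpha$ and $b_0=b|_{\lambda=0}\notin H^0$.

The equation $db=b\alpha-\alpha b$ is regular on all of $M$. So $b$ continues to a neighbourhood of the image of $x$, still with values in $\Lambda^+G_\sigma$ and with $b_0\notin H^0$. The $\lambda^{-1}$-coefficient of the equation says that $b_0$ commutes with $\Phi$. Since $b_0$ interchanges the isotropic lines, $\varphi_+$ is a nonvanishing continuous multiple of $\varphi_-$. This contradicts (2). ∎

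The behaviour of $\xi$ at $S$ was not used. So a connectedness assumption is also needed in the non-compact statement [DW3, Theorem 2.19(3)].

## 6. Proof of Theorem D

Choose a maximal torus $T$ of $G$ containing an element that induces $\sigma$. Then $T\subset H^0$, and the weight vectors in Lemma 2 are root vectors. For each root $\beta$ there is a minuscule $\mu$ with $\langle\beta,\mu\rangle=1$. Write $\dot\mu\in\mathfrak t$ for the derivative of $\mu$.

Add the root vectors of $\mathfrak g_0$ to the list in (1). By the remark after (1), we obtain
$$\mathfrak b=\mathfrak t+\sum_i\mathcal FX_i,\qquad\operatorname{Ad}(\mu_i(\rho))X_i=\rho X_i\quad(\rho\in\mathbb C^*),\tag{3}$$
where each $\mu_i$ is a $B^0$-conjugate of a minuscule cocharacter.

Consider $B^0$-valued maps on $D$ that are holomorphic apart from finitely many singular points in $|z|<1$. Call such a map *simple* if near each singular point $a$ it has the form $v_1\,\mu(z-a)\,v_2$, with $\mu$ minuscule and $v_1,v_2$ holomorphic. Inverses of simple maps are simple. So are products of simple maps with disjoint singular sets. The eigenvalues of $\operatorname{Ad}\mu(z)$ lie in $\{z^{-1},1,z\}$, so a simple gauge turns a holomorphic form into one with at most simple poles.

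The bundle $E$ reduces to $B^0$. Choose sections $e_{\rm in}=e_{\rm out}\gamma$ of this reduction as in Section 3. It suffices to factor $\gamma$ as an element of $B^0(M')$ times a simple map. Fix disjoint open discs $D_1,D_2\subset\{|z|<1\}$.

**Density.** Let $\Sigma$ be the closure in $B^0(A)$ of the group generated by $B^0(D)$ and the maps $\mu(z-a)$, with $\mu$ minuscule and $a\in D_1$. The points $a$ in a product can be perturbed to be distinct. So simple maps with singularities in $D_1$ are dense in $\Sigma$.

By the Trotter product formula,
$$\mathfrak s=\{Y\in\mathfrak b(A):\exp(\mathbb CY)\subset\Sigma\}$$
is a closed $\operatorname{Ad}(B^0)$-invariant subspace. It contains $\mathfrak b(D)$. It also contains $\dot\mu/(z-a)$ for $a\in D_1$, because
$$\mu\Big(\frac{z-a+c/n}{z-a}\Big)^n\longrightarrow\exp\frac{c\,\dot\mu}{z-a}\qquad(c\in\mathbb C).$$
For $t\in\mathcal F$ we have $tX_i=\operatorname{Ad}(e^{-tX_i})\dot\mu_i-\dot\mu_i$. So by (3), $\mathfrak s$ contains $\mathfrak b/(z-a)$ for all $a\in D_1$. By Runge approximation, $\mathfrak s=\mathfrak b(A)$. Hence $\Sigma$ contains the identity component of $B^0(A)$.

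Scaling $\lambda$ joins $\gamma$ to $\gamma|_{\lambda=0}$. As $\pi_1(T)\to\pi_1(H^0)$ is onto, the latter map is homotopic on $0<|z|<3$ to $\nu(z)$ for some cocharacter $\nu$. By Grauert's theorem [Gr], the homotopy can be taken through holomorphic maps. Finally, $\nu(z)$ is joined in $B^0(A)$ to $\nu(z-a)\in\Sigma$, where $a\in D_1$. Thus $\gamma\in\Sigma$.

**Openness.** Choose a basis of $\mathfrak t$ consisting of vectors $\dot\mu$ with $\mu$ minuscule. To each such $\mu$ and to each $X_i$, assign $g$ points $a\in D_2$ whose classes $[1/(z-a)]$ span $H^1(M,\mathcal O)$. Take all these points distinct.

To a point assigned to $\mu$, attach the factor $\mu(1+c/(z-a))$, with its own small parameter $c\in\mathbb C$. To a point assigned to $X_i$, attach the factor
$$\exp\Big(\frac{tX_i}{z-a}\Big)\,\mu_i\Big(1-\frac{\varepsilon}{z-a}\Big),$$
with its own parameter $t\in\mathcal F$. For $\varepsilon\ne0$, by (3), this factor equals
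$$e^{tX_i/\varepsilon}\,\mu_i\Big(\frac{z-a-\varepsilon}{z-a}\Big)\,e^{-tX_i/\varepsilon}.$$
So for small $c$ and small $\varepsilon\ne0$, the product $\Pi_\varepsilon(c,t)$ of all the factors is simple, with singularities in $D_2$.

Consider the map $(u,c,t,v)\mapsto u\,\Pi_\varepsilon(c,t)\,v$, where $u\in B^0(M')$ and $v\in B^0(D)$. For $\varepsilon=0$, its differential at $(1,0,0,1)$ is surjective by Lemma 1 and (3). Surjectivity is an open condition, so it persists for small $\varepsilon\ne0$. By (G), the identity component of $B^0(A)$ contains a nonempty open set $W$ of elements $u\psi_2$, with $u\in B^0(M')$ and $\psi_2$ simple with singularities in $D_2$.

The set $W^{-1}\gamma$ is open and contained in $\Sigma$. It therefore contains a simple map $\psi_1$ with singularities in $D_1$. Then $\gamma=u\psi_2\psi_1$, and $\psi_2\psi_1$ is simple. ∎

## 7. Proof of Theorem E

The operators $\bar\partial+\alpha_0^{0,1}+\lambda\Psi$ define a holomorphic rank $n$ bundle $\mathcal V$ on $X=M\times\mathbb C$, with trivial determinant. We need a holomorphic frame of determinant $1$ on $(M\setminus\{p\})\times\mathbb C$ that is meromorphic along $\{p\}\times\mathbb C$. We denote this divisor by $p$ as well.

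**A uniform bound.** For $\lambda\ne0$, the bundle $\mathcal V_\lambda^*$ has a holomorphic connection. A line subbundle $L$ generates a parallel subbundle $\mathcal U$ of some rank $r$, and $\deg\mathcal U=0$. The Wronskian is a nonzero section of $\det\mathcal U\otimes L^{-r}\otimes K_M^{r(r-1)/2}$. Hence $\deg L\le(r-1)(g-1)$.

Including the single bundle $\mathcal V_0^*$, there is $\delta\ge0$ that bounds the degrees of all line subbundles of all $\mathcal V_\lambda^*$. Put
$$m=\delta+2g+1,\qquad\mathcal W=\mathcal V(mp).$$
By Serre duality, $H^1(M,\mathcal W_\lambda(-p-x))=0$ for all $x\in M$ and $\lambda\in\mathbb C$.

By Grauert's direct image theorem, the direct images of $\mathcal W$ and $\mathcal W(-p)$ on $\mathbb C$ are vector bundles whose fibres are the spaces of sections over $M$. They are trivial. So $\mathcal W$ has sections $s_1,\dots,s_n$ that form a basis along $\{p\}\times\mathbb C$, and $\mathcal W(-p)$ is generated by finitely many sections.

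**General position.** Add general constant linear combinations of these generators to the $s_i$. By Sard's theorem, we may assume that $(s_1,\dots,s_n)$ is transverse to the rank strata of $\operatorname{Hom}(\mathcal O^n,\mathcal W)$. Corank at least two has codimension $4$, so it does not occur.

The function $\Delta=\det(s_1,\dots,s_n)$ has a pole of exact order $d=nm$ at every point of $\{p\}\times\mathbb C$. Its zero divisor $\Gamma$ is smooth, reduced and disjoint from $\{p\}\times\mathbb C$. The only irreducible compact curves in $X$ are the fibres $M\times\{\lambda\}$. So all components of $\Gamma$ are non-compact.

**Column reduction.** The kernel of $(s_1,\dots,s_n)$ is a line bundle on $\Gamma$, hence trivial. So there is a nowhere vanishing holomorphic map $v:\Gamma\to\mathbb C^n$ with $\sum v_is_i=0$.

There are $c_i\in\mathcal O(\Gamma)$ such that $v_n+\sum_{i<n}c_iv_i$ has no zeros. On a component where $v_1,\dots,v_{n-1}$ vanish identically, take $c_i=0$. On any other component, their common zeros form a discrete divisor on which $v_n$ is invertible. Choose a holomorphic $h$ with $e^h=v_n$ on this divisor, with multiplicities. Then $e^h-v_n=\sum_{i<n} c_iv_i$ by Cartan's Theorem B.

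Rescale $v$ so that $v_n+\sum_{i<n}c_iv_i=1$. Put $l=d+2g-1$. Multiplication by $\Delta$ gives an exact sequence
$$0\to\mathcal O_X((2g-1)p)\to\mathcal O_X(lp)\to\mathcal O_\Gamma\to0,$$
and $H^1(X,\mathcal O_X((2g-1)p))=0$. So the $c_i$ and $v_i$ extend to $X$ with poles only along $p$, of order at most $l$. Define
$$e_i=s_i-c_is_n\quad(i<n),\qquad e_n=\frac1\Delta\Big(s_n+\sum_{i<n}v_ie_i\Big).$$
On $\Gamma$ the bracket equals $\sum_{i\le n}v_is_i=0$. So $e_n$ is holomorphic off $p$, and $\det(e_1,\dots,e_n)=1$. The pole orders are at most $m+l$ for $i<n$, and at most $m+2l-d$ for $i=n$. This is the required frame.

**The explicit bound.** Let $n=2$ and $g\ge1$, and let $\Phi$ be nilpotent and nowhere zero. Then $\Phi$ gives an isomorphism $(\ker\Phi)^{-1}\cong\ker\Phi\otimes K_M$. So $\mathcal V_0\cong\mathcal V_0^*$ is an extension of line bundles of degrees $1-g$ and $g-1$. We may take $\delta=g-1$, which gives $m=3g$, $d=6g$ and $l=8g-1$.

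In a local holomorphic frame of determinant $1$, the matrix $\psi$ of $(e_1,e_2)$ and its inverse have poles of order at most $13g-2$. If $\eta$ is the connection form of that frame, then $\xi=\psi^{-1}\eta\psi+\psi^{-1}d\psi$ has a pole of order at most $26g-3$. ∎
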